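\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Which Networks Aggregate Information?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational agents each receive one private signal about a binary state, and then repeatedly act and observe their neighbors in a directed network. Private beliefs are non-atomic and may be bounded. We show that if the number of people who observe any one agent is bounded, then in every Nash equilibrium an agent learns the state if and only if she hears, directly or indirectly, from infinitely many others. We then characterize information aggregation in every family of networks that is closed under removing agents, provided that agents are myopic or have boundedly many neighbors. The only obstacle is a royal family: a few agents whose actions reach an arbitrarily large group in a bounded number of steps.

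\noindent{\bf Keywords}: Information Aggregation; Networks; Herding.
\end{abstract}

\section{Introduction}

People who face the same decision again and again can learn from the choices of those they observe. A large society holds enough information to identify the right choice. A basic question of social learning is which patterns of observation allow it to do so.

\citet{mmst} show that with unbounded private signals, herding implies information aggregation in any extensive form. In particular, every infinite strongly connected network learns. With bounded signals the network matters, and the known conditions for learning all require observation to be roughly reciprocal. Myopic agents learn on undirected networks \citep{mst14}. Forward-looking agents learn when neighborhoods are bounded and every link lies on a short cycle \citep{mst15}. On the negative side there are a few examples, the best known being the royal family of \citet{bg}. Most directed networks are covered by neither the theorems nor the examples, and \citet{mmst} name negative results and necessary conditions as their first direction for future work.

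We show that reciprocity is not needed, and give conditions that are both necessary and sufficient.

\paragraph{A motivating example.} Agents $0,1,2,\ldots$ try in each period to match a binary state with a uniform prior. Their private beliefs are bounded, non-atomic and conditionally i.i.d. Agent $k$ observes only agent $k+1$. In the version of this model in which each agent acts once, learning fails \citep{ck,adlo}. With repeated actions, our results imply that every agent eventually takes the correct action, almost surely.

Now add an expert, who is observed by everybody and who observes agent $0$. The network becomes strongly connected, and it has more links and more information than before. Yet if the expert's signal is strong enough (and still bounded), everybody copies her first action forever, and with positive probability they are all wrong. We show that these two networks are representative.

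\paragraph{Bounded audiences.} An agent's \emph{audience} consists of those who observe her. Her \emph{sources} are those whose information can reach her. Having many sources is clearly necessary for learning. Theorem~\ref{thm:audience} shows that it is sufficient whenever audiences are bounded. The network need not be strongly connected, neighborhoods can be arbitrarily large, and agents may differ in their signals and their patience. The result holds in every Nash equilibrium, and the time needed to reach a given accuracy does not depend on the network.

\paragraph{Royal families.} Theorem~\ref{thm:royal} is a general negative result. Suppose that neighborhoods are bounded, and that everybody is within a bounded distance of a bounded set of agents. Then there are bounded signals for which learning fails in every equilibrium, however the rest of the network is arranged.

\paragraph{A characterization.} Our main result, Theorem~\ref{thm:char}, shows that there is no other obstacle. Take any family of networks that is closed under removing agents, and suppose that agents are myopic or that neighborhoods are bounded. The family aggregates information if and only if it does not contain arbitrarily large networks of the kind just described. Corollary~\ref{cor:single} gives a similar characterization for a single infinite network with finitely many celebrities.

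\paragraph{Herding along a path.} The positive results rest on the analysis of one long chain of observation (Theorem~\ref{thm:path}). On a chain that learns as badly as possible, nobody does better than the agent she observes. This forces the chain to herd, even though information moves along it in only one direction. The Concentration of Dependence Principle of \citet{mmst} then yields an agent who first forms an opinion that is as good as the herd's and independent of it, and later learns the herd's opinion too. She does strictly better than the herd, unless the herd is always right.

\subsection*{Extensions}

The royals of Theorem~\ref{thm:royal} have better signals than the other agents. We show that the same failure arises with identically distributed signals if the royals have advisers. We also show that with unbounded signals every long chain learns.

\subsection*{Related literature}

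The repeated action model goes back to \citet{gk}, and \citet{rsv} establish imitation and agreement results for forward-looking agents. The closest papers are \citet{mst14,mst15}. The first proves learning for myopic agents on undirected networks, and notes that short return paths can replace undirected links. The second proves learning in all equilibria on strongly connected $(d,L)$-egalitarian networks. In these, agents have at most $d$ neighbors, and whenever $i$ observes $j$ there is a path of length at most $L$ from $j$ to $i$. Audiences are then at most $(d+1)^L$. Theorem~\ref{thm:audience} keeps only this consequence of their assumptions.

We borrow two ideas from these papers. One is that non-atomic beliefs prevent an agent who settles on an action from being indifferent (Lemmas~\ref{lem:smooth} and~\ref{lem:limit}). The other is to pass to a worst case and find independent estimates of the state in it. Their implementation takes limits of strongly connected rooted graphs, and \citet{mst15} show that the compactness it needs is equivalent to egalitarianism. We instead take limits of the beliefs and actions along a path, and derive herding from the worst-case property, with no connectivity assumption. The resulting argument is a bounded-signal counterpart of the link between herding and aggregation in \citet{mmst}.

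\citet{bg} introduce royal families, and the role of agents with disjoint neighborhoods, in a boundedly rational model. \citet{gj} characterize wise societies under DeGroot updating by the absence of influential agents, and we take the word ``wise'' from them. \citet{ss} and \citet{adlo} study agents who act once. \citet{hst} study agents who receive a new signal in every period, so that only the speed of learning is in question. \citet{lw} show that many patient agents who all observe each other have equilibria that aggregate information and others that do not. Theorem~\ref{thm:audience} shows that for any fixed level of patience, bounded audiences rule out long-run failures in large groups.

\bigskip

\S\ref{sec:model} sets out the model. \S\ref{sec:positive} and \S\ref{sec:royal} contain the positive and the negative results, and \S\ref{sec:char} the characterization. Extensions are in \S\ref{sec:ext} and open questions in \S\ref{sec:conc}. All proofs are in the appendix.

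\section{The Model}\label{sec:model}

\paragraph{Networks.} A network consists of a finite or countable set of agents and, for each agent $i$, a finite set $N_i$ of other agents, her \emph{neighbors}, whom she observes. The \emph{audience} of $j$ is $\{i: j\in N_i\}$. A \emph{path} of length $n$ from $v_0$ is a sequence of distinct agents $v_0,\ldots,v_n$ with $v_{k+1}\in N_{v_k}$. Let $\dist(i,j)$ be the length of a shortest path from $i$ to $j$, and let $B_r(i)=\{j:\dist(i,j)\le r\}$. The \emph{sources} of $i$ are the agents $j$ with $\dist(i,j)<\infty$. The network is \emph{strongly connected} if everybody is a source of everybody.

\paragraph{The setting.} We fix throughout a state $\theta\in\{0,1\}$ with $\P[\theta=1]=\pi\in(0,1)$, a finite action set $A$ and a common utility function $u(a,\theta)$. We write $\P_0,\P_1$ for probabilities conditional on the state. Each state has a unique optimal action, the \emph{correct} action $a^\theta$, and $a^0\neq a^1$. Utilities are generic in that no two actions have the same payoffs in both states, and no belief makes three actions optimal. The reader may keep in mind the \emph{matching setting}, where $\pi=1/2$, $A=\{0,1\}$ and $u(a,\theta)=1_{a=\theta}$.

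Let $L(a,\theta)=u(a^\theta,\theta)-u(a,\theta)$ be the loss, with $u$ scaled so that $L\le1$. For a belief $q\in[0,1]$ let
\[
L(a,q)=qL(a,1)+(1-q)L(a,0),\qquad \varphi(q)=\min_{a\in A}L(a,q),
\]
and let $O(q)$ be the set of minimizers. The function $\varphi$ is continuous and concave, and vanishes at $0$ and $1$. The set $K$ of beliefs at which two actions are optimal is a finite subset of $(0,1)$.

\paragraph{The game.} Agent $i$ receives one private signal $s_i$. Signals are independent conditional on $\theta$, but need not be identically distributed. The \emph{private belief} $p_i=\P[\theta=1\mid s_i]$ lies in $(0,1)$. Write $\logit q=\log\frac{q}{1-q}$. A signal is \emph{bounded by $\beta$} if its log-likelihood ratio, $\logit p_i-\logit\pi$, lies in $[-\beta,\beta]$.

In each period $t=1,2,\ldots$ agent $i$ takes an action $a_{i,t}$. Her information $\cF_{i,t}$ consists of $s_i$ and the earlier actions of herself and her neighbors. Payoffs are not observed. Her belief is $q_{i,t}=\P[\theta=1\mid\cF_{i,t}]$. A signal may include a private randomization device, so mixed strategies are covered.

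Agent $i$ has a discount factor $\delta_i\in[0,1)$ and minimizes $\sum_t\delta_i^{t-1}\E[L(a_{i,t},\theta)]$. If $\delta_i=0$ she is \emph{myopic}, and we require that $a_{i,t}\in O(q_{i,t})$ almost surely for every $t$. By an \emph{equilibrium} we mean a Nash equilibrium. When all agents are myopic, one can be constructed period by period.

\paragraph{Specifications.} Our results are uniform over the games that share a \emph{specification} $(\delta,\kappa,\omega)$. Here $\delta<1$, $\kappa>0$, and $\omega$ is a function with $\omega(\gamma)\to0$ as $\gamma\to0$. A game satisfies the specification if for every agent $i$:
\begin{itemize}
\item[(A1)] $\delta_i\le\delta$;
\item[(A2)] $\E[\varphi(p_i)]\le\varphi(\pi)-\kappa$;
\item[(A3)] in each state, $\logit p_i$ falls in any given interval of length $\gamma$ with probability at most $\omega(\gamma)$.
\end{itemize}
With finitely many types of agents, some specification is satisfied as soon as private beliefs are non-atomic and every signal is of some value to an isolated agent. In the matching setting the first property implies the second.

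Neither (A2) nor (A3) can be dropped. Without (A2), myopic agents may never react to their signals. Without (A3), give the agents on the line of the introduction identical symmetric binary signals. It is then an equilibrium for each to follow her own signal forever.

We say that agent $i$ is \emph{$(\eps,n)$-accurate} if
\[
\P[a_{i,t}=a^\theta\text{ for all }t\ge n]\ge1-\eps,
\]
and that she \emph{learns} if almost surely $a_{i,t}=a^\theta$ for all large $t$.

\section{Audiences and Information Aggregation}\label{sec:positive}

\begin{theorem}\label{thm:audience}
For every specification, every $D$ and every $\eps>0$ there is an $n$ with the following property. If no audience has more than $D$ members, then in every equilibrium every agent with at least $n$ sources is $(\eps,n)$-accurate.

In particular, when audiences are bounded, an agent learns if and only if she has infinitely many sources.
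\end{theorem}

An agent with many sources either is close to someone with many neighbors, or starts a long path. The first case is handled by a variance estimate. The second is the heart of the matter, and we treat it under a weaker hypothesis than bounded audiences.

\paragraph{Dispersed paths.} Let $f\colon\mathbb{N}\to\mathbb{N}$. A path is \emph{$f$-dispersed} if, for every $r\geq1$, any $f(r)$ consecutive agents on it include $r$ agents whose balls of radius $r$ are pairwise disjoint. These $r$ agents act independently, given the state, for the first $r$ periods. The function $f$ may grow arbitrarily fast.

\begin{theorem}\label{thm:path}
For every specification, every $f$ and every $\eps>0$ there is an $n$ such that, in every network and every equilibrium, the first agent of any $f$-dispersed path of length $n$ is $(\eps,n)$-accurate.
\end{theorem}

Here is an outline of the proof. Let $e$ be the largest long-run loss that can persist on arbitrarily long $f$-dispersed paths, and take a limit of paths that attain it. Each agent on the limiting path starts a dispersed path of her own, so her loss is at most $e$. The first agent can indirectly imitate her, so her loss is at least $e$. Hence copying the next agent is optimal. With non-atomic beliefs it follows that the set of actions taken infinitely often can only shrink along the path. It therefore stabilizes at some random set $Z$. This is the herd.

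By the definition of $e$, all agents on the path come close to loss $e$ by a common time. At that time many of them hold independent information. We can therefore use the following result, in which a random variable $X$ is called \emph{$\eps$-independent} of an event $E$ if $|\P[E\cap F]-\P[E]\P[F]|<\eps$ for all $F\in\sigma(X)$.

\begin{lemma}[Concentration of Dependence; {\citealp[Lemma 1]{mmst}}]\label{lem:cod}
Among any collection of independent random variables, at most $1/\eps^2$ fail to be $\eps$-independent of a given event.
\end{lemma}

So some agent has an early opinion that is nearly independent of $Z$, given the state. In a second limit she has two independent sources of information. Each yields loss $e$, and the two together yield no less. If $e>0$, this is possible only when the two exactly cancel whenever they disagree, which non-atomic beliefs rule out.

\section{Royal Families}\label{sec:royal}

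A set $R$ of at most $r$ agents is an \emph{$r$-royal family} if $B_r(i)$ meets $R$ for every agent $i$.

\begin{theorem}\label{thm:royal}
Fix $d$, $r$, $\beta$ and $\delta<1$. There are a constant $c>0$ and $r$ bounded signal structures, satisfying {\rm (A2)} and {\rm (A3)} for some $\kappa$ and $\omega$, with the following property. Consider any network with an $r$-royal family and at most $d$ neighbors per agent, and any discount factors that are at most $\delta$. Give the royals distinct signal structures from this list, and give the other agents any signals bounded by $\beta$. Then in every equilibrium
\[
\P[a_{i,t}\ne a^\theta]\ge c\qquad\text{for all $i$ and $t$.}
\]
\end{theorem}

The proof ranks the royals so that the signal of each outweighs those of all lower royals, together with everything a commoner can learn in the first $r$ periods. Each agent then follows the highest royal whose action has had time to reach her. After period $r$ no action reveals anything further about the commoners' signals.

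Royals need not be observed by a large share of society. Take a complete $m$-ary tree of depth $r$ in which each agent observes her parent, and add a directed cycle through all $n$ agents. This network is strongly connected, its root is an $r$-royal family, and its audiences have at most $n^{1/r}+1$ members. Thus the constant $D$ in Theorem~\ref{thm:audience} cannot be replaced by any positive power of the population size.

\section{Wise Families of Networks}\label{sec:char}

A family $\cG$ of networks is \emph{wise} if for every specification and every $\eps>0$ there is an $n$ such that, in every equilibrium on every network in $\cG$, every agent with at least $n$ sources is $(\eps,n)$-accurate. It is \emph{myopically wise} if this holds for the specifications with $\delta=0$.

The family is \emph{hereditary} if it is closed under removing agents, that is, under taking induced subnetworks. Families defined by bounds on degrees are hereditary, as are the undirected, the acyclic and the planar networks. Any family generates a hereditary one, whose wisdom means that aggregation survives the exit of any set of agents.

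An \emph{$r$-monarchy} is a finite network that has an $r$-royal family, and in which some agent has everybody as a source. Consider two conditions on $\cG$.
\begin{itemize}
\item[(M)] For every $r$, the $r$-monarchies in $\cG$ are of bounded size.
\item[(M$'$)] For every $r$, the $r$-monarchies in $\cG$ with at most $r$ neighbors per agent are of bounded size.
\end{itemize}

\begin{theorem}\label{thm:char}
For every hereditary family $\cG$,
\[
{\rm (M)}\ \Longrightarrow\ \cG\text{ is wise}\ \Longrightarrow\ \cG\text{ is myopically wise}\ \Longleftrightarrow\ {\rm (M')}.
\]
If neighborhoods in $\cG$ are uniformly bounded, then all four properties are equivalent.
\end{theorem}

So with bounded neighborhoods, wisdom is a combinatorial property, and it does not depend on the agents' patience, their utility function or the equilibrium they play.

Networks with audiences of size at most $D$ satisfy (M), which gives Theorem~\ref{thm:audience}. Oriented trees also satisfy (M), although their audiences are unbounded: if one agent in an oriented tree has everybody as a source, then nobody has two observers. Undirected networks satisfy (M$'$), which recovers learning by myopic agents on undirected networks \citep{mst14}. The ``mad king'' equilibrium of \citet{mst15} shows that undirected networks are not wise. Hence the second implication cannot be reversed in general.

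\paragraph{Individual networks.} The proof of sufficiency examines only a bounded ball around the agent. As a result, one person who is far from all celebrities is enough for a whole society to aggregate information.

\begin{corollary}\label{cor:far}
For every specification, every $D$ and every $\eps>0$ there is an $n$ with the following property. Suppose that a strongly connected network has at least $n$ agents, and that for some agent $w$ no member of $B_n(w)$ has an audience larger than $D$. Then in every equilibrium, each agent converges to the correct action with probability at least $1-\eps$.
\end{corollary}

\begin{corollary}\label{cor:single}
Consider an infinite, strongly connected network with bounded neighborhoods, in which the audiences of all but finitely many agents are uniformly bounded. The following are equivalent.
\begin{enumerate}
\item[(i)] All agents learn, in every equilibrium of every game that satisfies some specification.
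\item[(ii)] There is no agent $k$ with $\sup_i\dist(i,k)<\infty$.
\end{enumerate}
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{Identically distributed signals}

The superior information of the royals can come from the network itself.

\begin{proposition}\label{prop:iid}
Consider the matching setting with conditionally i.i.d., bounded signals and non-atomic private beliefs. For all $d$, $r$ and $\delta<1$ there are $m$ and $c>0$ with the following property. To any network with an $r$-royal family and at most $d$ neighbors per agent one can add at most $m$ agents, so that in every equilibrium with discount factors at most $\delta$, every original agent errs with probability at least $c$ in every period. The only change to the original neighborhoods is that each royal observes one new agent.
\end{proposition}

\subsection{Unbounded signals}

Signals are \emph{unbounded} if the support of the private belief contains $0$ and $1$. In this case dispersion is not needed.

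\begin{proposition}\label{prop:unbounded}
Fix $\delta<1$ and conditionally i.i.d., unbounded signals with non-atomic private beliefs. For every $\eps>0$ there is an $n$ such that, in every network and every equilibrium with discount factors at most $\delta$, the first agent of any path of length $n$ is $(\eps,n)$-accurate.
\end{proposition}

This removes strong connectivity from Corollary 1 of \citet{mmst}, and makes it uniform over networks.

\section{Conclusion}\label{sec:conc}

Rational agents with weak signals do not need reciprocal links in order to aggregate information. It is enough that some of them have time to form independent opinions before a common source reaches them.

Several questions remain. Our proof uses compactness, and gives no explicit value of $n$. We do not know whether audiences that are subpolynomial in the population size suffice for aggregation, or whether Corollary~\ref{cor:single} has an analogue for networks with infinitely many celebrities. For forward-looking agents with unbounded neighborhoods there is a gap between (M) and (M$'$). Finally, the herding step uses the fact that at most two actions are optimal at any belief, and so more states would call for a new argument.

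\begin{thebibliography}{99}
\bibitem[Acemoglu et al.(2011)]{adlo} D. Acemoglu, M. Dahleh, I. Lobel and A. Ozdaglar. Bayesian learning in social networks. \emph{Review of Economic Studies} 78, 2011.
\bibitem[Bala and Goyal(1998)]{bg} V. Bala and S. Goyal. Learning from neighbours. \emph{Review of Economic Studies} 65, 1998.
\bibitem[\c{C}elen and Kariv(2004)]{ck} B. \c{C}elen and S. Kariv. Observational learning under imperfect information. \emph{Games and Economic Behavior} 47, 2004.
\bibitem[Gale and Kariv(2003)]{gk} D. Gale and S. Kariv. Bayesian learning in social networks. \emph{Games and Economic Behavior} 45, 2003.
\bibitem[Golub and Jackson(2010)]{gj} B. Golub and M. Jackson. Na\"ive learning in social networks and the wisdom of crowds. \emph{American Economic Journal: Microeconomics} 2, 2010.
\bibitem[Huang et al.(2024)]{hst} W. Huang, P. Strack and O. Tamuz. Learning in repeated interactions on networks. \emph{Econometrica} 92, 2024.
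\bibitem[Luo and Wolitzky(2026)]{lw} D. Luo and A. Wolitzky. Folk theorems for social learning. arXiv:2611.25280, 2026.
\bibitem[Mossel et al.(2014)]{mst14} E. Mossel, A. Sly and O. Tamuz. Asymptotic learning on Bayesian social networks. \emph{Probability Theory and Related Fields} 158, 2014.
\bibitem[Mossel et al.(2015)]{mst15} E. Mossel, A. Sly and O. Tamuz. Strategic learning and the topology of social networks. \emph{Econometrica} 83, 2015.
\bibitem[Mossel et al.(2020)]{mmst} E. Mossel, M. Mueller-Frank, A. Sly and O. Tamuz. Social learning equilibria. \emph{Econometrica} 88, 2020.
\bibitem[Rosenberg et al.(2009)]{rsv} D. Rosenberg, E. Solan and N. Vieille. Informational externalities and emergence of consensus. \emph{Games and Economic Behavior} 66, 2009.
\bibitem[Smith and S{\o}rensen(2000)]{ss} L. Smith and P. S{\o}rensen. Pathological outcomes of observational learning. \emph{Econometrica} 68, 2000.
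\end{thebibliography}

\appendix

\section{Preliminaries}

By induction on $t$, everything that agent $i$ knows and does up to period $t$ is a function of the signals in $B_{t-1}(i)$. Let
\[
e_i(t)=\E[\varphi(q_{i,t})].
\]
This is the least expected loss attainable with her period $t$ information, and so it is non-increasing in $t$. Let
\[
\lambda=\min\{L(a,\theta):a\neq a^\theta\}\in(0,1],\qquad \eta=\frac{\lambda(1-\delta)}{3},\qquad \Gamma=\frac{\delta}{(1-\delta)^2}.
\]
Every action is wrong in some state, so $\varphi(q)\ge\lambda\min\{q,1-q\}$.

The next lemma collects standard consequences of equilibrium; compare \citet{rsv} and \citet{hst}. It uses only (A1).

\begin{lemma}\label{lem:basic}
In every equilibrium, for all $i$ and $t$:
\begin{enumerate}
\item[(a)] $(1-\delta_i)\sum_{m\ge0}\delta_i^m\,\E[L(a_{i,t+m},\theta)]\le e_i(t)$.
\item[(b)] If there is a path of length $k$ from $i$ to $j$, then $e_i(t+km)\le e_j(t)+k\delta^m$ for all $m\geq1$.
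\item[(c)] $\sum_{s\ge1}\E[L(a_{i,s},q_{i,s})-\varphi(q_{i,s})]\le\Gamma$.
\item[(d)] Almost surely, $a_{i,t}=a^1$ if $q_{i,t}\ge1-\eta$, and $a_{i,t}=a^0$ if $q_{i,t}\le\eta$.
\item[(e)] $\P[a_{i,s}\ne a^\theta\text{ for some }s\ge t]\le 2e_i(t)/(\lambda\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any event $F\in\cF_{i,t}$ the agent can deviate to playing one element of $O(q_{i,t})$ in all periods from $t$ on. Hence
\begin{equation}\label{eq:dev}
(1-\delta_i)\sum_{m\ge0}\delta_i^m\,\E[L(a_{i,t+m},\theta)1_F]\le\E[\varphi(q_{i,t})1_F].
\end{equation}
For a myopic agent this holds by definition. Part (a) is the case of the sure event.

(b) It suffices to treat $k=1$. By period $t+m$ agent $i$ has seen $a_{j,t},\ldots,a_{j,t+m-1}$, so each of these has expected loss at least $e_i(t+m)$. By (a), $(1-\delta_j^m)e_i(t+m)\le e_j(t)$. Now use $e_i\le1$.

(c) Let $\rho(s)=\E[L(a_{i,s},\theta)]-e_i(s)\ge0$, which is the $s$-th summand. By (a),
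\[
\rho(s)\le\sum_{m\ge1}\delta^m\big(e_i(s)-e_i(s+m)\big).
\]
Since $\sum_s(e_i(s)-e_i(s+m))\le m$, we get $\sum_s\rho(s)\le\sum_m m\delta^m=\Gamma$.

(d) By \eqref{eq:dev}, $(1-\delta)L(a_{i,t},q_{i,t})\le\varphi(q_{i,t})$ almost surely. If $q\ge1-\eta$ and $a\ne a^1$, then $(1-\delta)L(a,q)\ge3\eta(1-\eta)>\eta\ge\varphi(q)$. The other case is symmetric.

(e) By (d), a mistake in state $1$ in period $s$ requires $1-q_{i,s}>\eta$. By the maximal inequality for non-negative martingales, given $\cF_{i,t}$ this happens for some $s\ge t$ with probability at most $(1-q_{i,t})/\eta$. State $1$ has conditional probability $q_{i,t}$. So the conditional probability of both events is at most $\min\{q_{i,t},1-q_{i,t}\}/\eta\le\varphi(q_{i,t})/(\lambda\eta)$. The same holds for state $0$.
\end{proof}

An agent's signal affects what she later sees, since others react to her. It does so only through her actions, and this gives the following bound.

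\begin{lemma}\label{lem:smooth}
For every $\alpha\in A^{t-1}$ and every interval $J$ of length $\gamma$,
\[
\P[(a_{i,1},\ldots,a_{i,t-1})=\alpha,\ \logit q_{i,t}\in J]\le\omega(\gamma).
\]
\end{lemma}

\begin{proof}
Let $H$ be the actions that $i$'s neighbors would take before period $t$ if $i$ played $\alpha$ and everybody else followed their strategies. It is a function of finitely many signals other than $s_i$. These have equivalent laws in the two states, so $Y(h)=\log(\P_1[H=h]/\P_0[H=h])$ is finite for every value $h$ of positive probability.

Let $S(h)$ be the set of signals for which $i$'s strategy produces $\alpha$ when her neighbors play $h$. By induction on the period, the event that $i$ plays $\alpha$ and her neighbors play $h$ equals $\{s_i\in S(h)\}\cap\{H=h\}$. Since $s_i$ and $H$ are conditionally independent, Bayes' rule gives $\logit q_{i,t}=\logit p_i+Y(h)$ on this event. The probability in question is therefore at most $\P[\logit p_i+Y(H)\in J]$. Conditioning on $(\theta,H)$ and applying (A3) bounds this by $\omega(\gamma)$.
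\end{proof}

\paragraph{Rational processes.} Let $X=(q_t,a_t)_{t\ge1}$ be a random element of the compact metrizable space $([0,1]\times A)^{\mathbb N}$, defined jointly with a state $\theta$ that has prior $\pi$. Write $X^{\le t}$ for its first $t$ coordinates. We call $X$ \emph{rational} if
\begin{itemize}
\item[(R1)] $q_t=\P[\theta=1\mid X^{\le t}]$ for all $t$;
\item[(R2)] $\sum_t\E[L(a_t,q_t)-\varphi(q_t)]\le\Gamma$;
\item[(R3)] $\P[(a_1,\ldots,a_{t-1})=\alpha,\ \logit q_t\in J]\le\omega(\gamma)$ for all $t$, $\alpha$ and $\gamma$, and all open intervals $J$ of length $\gamma$;
\item[(R4)] $\E[\varphi(q_1)]\le\varphi(\pi)-\kappa$.
\end{itemize}
By Lemmas~\ref{lem:basic}(c) and~\ref{lem:smooth} and by (A2), the equilibrium beliefs and actions of every agent form a rational process.

Rationality is preserved when $(\theta,X)$ converges in distribution. Indeed, (R1) says that $\E[(\theta-q_t)g(X^{\le t})]=0$ for all continuous $g$. The partial sums in (R2) and the left side of (R4) are expectations of continuous functions. Finally, (R3) is an upper bound on the probability of an open set.

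\begin{lemma}\label{lem:limit}
Let $X$ be rational, let $q=\lim_tq_t=\P[\theta=1\mid X]$, and let $C$ be the set of actions taken infinitely often. Then $C=O(q)$ almost surely, and $\P[q=x]=0$ for every $x\in(0,1)\setminus K$.
\end{lemma}

\begin{proof}
By (R2), $L(a_t,q_t)-\varphi(q_t)\to0$ almost surely, and so $\emptyset\neq C\subseteq O(q)$. Fix $x\in(0,1)$ and a sequence $\alpha\in A^{\mathbb N}$. Applying (R3) to an open interval of length $\gamma$ around $\logit x$, and using Fatou's lemma as $t\to\infty$, we get $\P[(a_t)_t=\alpha,\ q=x]\le\omega(\gamma)$. As $\gamma$ is arbitrary, this probability is zero. There are countably many eventually constant sequences, so
\[
\P[\,|C|=1,\ q=x\,]=0.
\]
If $x\notin K$, then $q=x$ forces $|C|=1$, and so $\P[q=x]=0$. If $x\in K$, then almost surely on $\{q=x\}$ the set $C$ contains both elements of $O(x)$. When $q\notin K$ the set $O(q)$ is a singleton, and so it equals $C$.
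\end{proof}

\section{Proof of Theorem~\ref{thm:path} and Proposition~\ref{prop:unbounded}}\label{app:path}

Fix the specification and $f$. Let $M(n)$ be the supremum of $e_{v_0}(n)$ over all games that satisfy the specification, all their equilibria, and all $f$-dispersed paths $v_0,\ldots,v_n$. Set $M(n)=0$ if there are none. Segments of $f$-dispersed paths are $f$-dispersed, so $M(n)$ is non-increasing. Let $e=\lim_nM(n)$. By Lemma~\ref{lem:basic}(e), Theorem~\ref{thm:path} follows once we show that $e=0$. Suppose that $e>0$.

\paragraph{Step 1: a worst path.} For each $n$ choose a game, an equilibrium and an $f$-dispersed path $v_0,\ldots,v_n$ with $e_{v_0}(n)\ge e-1/n$. For $k\le n$ let $X_k^{(n)}$ be the process of beliefs and actions of $v_k$, and define it arbitrarily for $k>n$. By compactness, along a subsequence $(\theta,X_0^{(n)},X_1^{(n)},\ldots)$ converges in distribution to some $(\theta,X_0,X_1,\ldots)$. Write $X_k=(q_{k,t},a_{k,t})_t$. We do not claim that the limit comes from a game. We use only the following three properties.
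\begin{enumerate}
\item[(i)] Each $X_k$ is rational, and $q_{k,t}=\P[\theta=1\mid X_k^{\le t},a_{k+1,1},\ldots,a_{k+1,t-1}]$.
\item[(ii)] $e\le\E[\varphi(q_{k,t})]\le M(t)$ for all $k$ and $t$.
\item[(iii)] For every $r$, any $f(r)$ consecutive indices include $r$ indices $k$ for which the $X_k^{\le r}$ are independent conditional on $\theta$.
\end{enumerate}
The identity in (i) holds before the limit because $v_k$ observes $v_{k+1}$, and it passes to the limit as (R1) does.

The upper bound in (ii) holds for $n\ge k+t$, because $v_k,\ldots,v_{k+t}$ is $f$-dispersed. For the lower bound, Lemma~\ref{lem:basic}(b) gives $e-1/n\le e_{v_k}(t)+k\delta^m$ whenever $n\ge t+km$. Let $n\to\infty$ and then $m\to\infty$.

For (iii), fix $r$ and the block of indices. For each large $n$, some $r$ of these indices belong to agents with disjoint balls of radius $r$, whose first $r$ periods are therefore conditionally independent. One set of $r$ indices occurs infinitely often along our subsequence, and independence is preserved under convergence in distribution.

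\paragraph{Step 2: the path herds.} Let $q_k=\lim_tq_{k,t}$, and let $C_k$ be the set of actions that occur infinitely often in $X_k$. By (i), (ii) and Lemma~\ref{lem:limit},
\[
\E[\varphi(q_k)]=e,\qquad C_k=O(q_k),\qquad q_k=\P[\theta=1\mid X_k,(a_{k+1,t})_t].
\]
A \emph{selection} is a map $b$ that picks an element from each non-empty subset of $A$. For any selection, $b(C_{k+1})$ is a function of $(a_{k+1,t})_t$ and is optimal at $q_{k+1}$. Therefore
\[
\E[L(b(C_{k+1}),q_k)]=\E[L(b(C_{k+1}),\theta)]=\E[\varphi(q_{k+1})]=e=\E[\varphi(q_k)].
\]
So $b(C_{k+1})\in O(q_k)=C_k$ almost surely. This holds for each of the finitely many selections, and hence $C_{k+1}\subseteq C_k$. It follows that almost surely $C_k$ equals $Z=\bigcap_jC_j$ for all large $k$. By bounded convergence,
\begin{equation}\label{eq:Z}
\E[L(b(Z),\theta)]=e\qquad\text{for every selection }b.
\end{equation}

\paragraph{Step 3: an independent opinion.} For each $r$, use (iii) to find $r$ indices $k\ge r$ for which the $X_k^{\le r}$ are conditionally independent. Let $\eps_r=(2^{|A|+1}/r)^{1/2}$. Apply Lemma~\ref{lem:cod} under $\P_0$ and under $\P_1$ to each event $\{Z=z\}$, where $\emptyset\ne z\subseteq A$. There are fewer than $2^{|A|+1}$ applications, and each excludes at most $r/2^{|A|+1}$ indices. So there is a $k_r\ge r$ such that, in both states, $X_{k_r}^{\le r}$ is $\eps_r$-independent of every event $\{Z=z\}$.

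Along a subsequence, $(\theta,Z,q_{k_r},X_{k_r})$ converges in distribution to some $(\theta,Z,Q,X)$. The law of $(\theta,Z)$ is unchanged, so \eqref{eq:Z} still holds. Also $\E[\varphi(Q)]=e$. The process $X=(q_t,a_t)_t$ is rational and satisfies the bounds in (ii), so its limit belief $q$ has $\E[\varphi(q)]=e$. By (ii) and (R4),
\begin{equation}\label{eq:useful}
e<\varphi(\pi).
\end{equation}

The limit has two more properties. First, $X$ and $Z$ are independent conditional on $\theta$. Indeed, let $g$ be a continuous function of the first $t$ coordinates with values in $[0,1]$. For $r\geq t$, integrating over the level sets of $g$ shows that in each state the covariance of $g(X_{k_r})$ and $1_{Z=z}$ is at most $\eps_r$ in absolute value. So it vanishes in the limit.

Second, $Q=\P[\theta=1\mid Q,Z,X]$. Indeed, $q_k$ and $C_k$ are functions of $X_k$, so $\E[(\theta-q_k)g(q_k,C_k,X_k)]=0$ for every continuous $g$. Since $\P[C_{k_r}\ne Z]\to0$, we obtain $\E[(\theta-Q)g(Q,Z,X)]=0$.

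Let $y=\P[\theta=1\mid q,Z]=\E[Q\mid q,Z]$. By Jensen's inequality, $\E[\varphi(y)]\ge\E[\varphi(Q)]=e$. For every selection $b$, the actions $b(Z)$ and $b(O(q))$ are functions of $(q,Z)$ with expected loss $e$. Both are therefore almost surely optimal at $y$. That is,
\begin{equation}\label{eq:both}
Z\cup O(q)\subseteq O(y)\qquad\text{almost surely.}
\end{equation}

\paragraph{Step 4: two opinions are better than one.} Let $\mathcal Z$ be the set of values that $Z$ takes with positive probability. An action that is independent of $\theta$ has expected loss at least $\varphi(\pi)$. So by \eqref{eq:Z} and \eqref{eq:useful}, $Z$ is not independent of $\theta$, and no action belongs to every $z\in\mathcal Z$.

Let $\nu$ be the restriction of the law of $q$ to $(0,1)$. It is not the zero measure, since $\E[\varphi(q)]=e>0$. By conditional independence, given $q=x\in(0,1)$ each $z\in\mathcal Z$ has positive probability, and on $\{q=x,Z=z\}$ the belief $y$ equals
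\[
y_z(x)=\frac{x\,\P_1[Z=z]}{x\,\P_1[Z=z]+(1-x)\,\P_0[Z=z]}.
\]
By \eqref{eq:both}, $\nu$-almost every $x$ satisfies $z\cup O(x)\subseteq O(y_z(x))$ for all $z\in\mathcal Z$. Fix such an $x$.

Suppose that $x\in K$. The two actions in $O(x)$ have equal loss only at $x$, so $y_z(x)=x$ for all $z\in\mathcal Z$. Then $Z$ is independent of $\theta$, which we have excluded.

So $x\notin K$ and $O(x)=\{a\}$ for some $a$. Choose $z\in\mathcal Z$ with $a\notin z$. Then $O(y_z(x))$ has two elements, and so $y_z(x)\in K$. Each map $y_z$ is strictly increasing, or identically $0$, or identically $1$. Hence $\bigcup_zy_z^{-1}(K)$ is finite.

We have shown that $\nu$ is concentrated on a finite subset of $(0,1)\setminus K$. This contradicts Lemma~\ref{lem:limit}. Hence $e=0$, which proves Theorem~\ref{thm:path}.\qed

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Unbounded signals have positive value, so these games satisfy a common specification. Define $M(n)$ as the supremum over these games and over all paths of length $n$, and suppose that its limit $e$ is positive. Steps 1 and 2 apply, without (iii). The private beliefs $q_{k,1}$ are conditionally i.i.d. So in Step 3 we can choose $k_r$ such that, in the limit, the first-period belief $q_1$ of $X$ is conditionally independent of $Z$. Let $y=\P[\theta=1\mid q_1,Z]$. As in Step 3, $\E[\varphi(y)]\ge e$ and $Z\subseteq O(y)$ almost surely.

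Suppose that some value $z$ has positive probability in both states. On $\{Z=z\}$ the belief $y$ then falls with positive probability in every neighborhood of $0$, and in every neighborhood of $1$. This forces both $z=\{a^0\}$ and $z=\{a^1\}$, which is impossible. So $Z$ reveals the state, and $e\le\E[\varphi(y)]=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:royal} and Proposition~\ref{prop:iid}}

\begin{proof}[Proof of Theorem~\ref{thm:royal}]
Number the members of the royal family $R$ as $1,2,\ldots$, and call these numbers their ranks. For $k\le r$ define recursively
\[
\Lambda_k=\sum_{j<k}(\Lambda_j+1)+(d+1)^r\beta+|\logit\pi|+\logit(1-\eta).
\]
The $k$-th signal structure has density proportional to $\exp((\theta-\tfrac12)s)$ on the set $\{s:\Lambda_k\le|s|\le\Lambda_k+1\}$. Its log-likelihood ratio is $s$ itself, so it is bounded and non-atomic. It has positive value, because it makes $a^1$ uniquely optimal when $s>0$ and $a^0$ uniquely optimal when $s<0$. We may take each royal's rank to be the index of her signal structure. Let $x_k=1_{s_k>0}$.

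Let $k(i,t)$ be the highest ranked royal in $B_{t-1}(i)$, if there is one. It is defined for all $t>r$. We prove the following two claims together, by induction on $t$.
\begin{enumerate}
\item[(1)] Up to null sets, the information of $i$ in period $t$ is a function of the signals in $U=B_{t-1}(i)\cap(B_r(i)\cup R)$.
\item[(2)] If $k=k(i,t)$ is defined, then $a_{i,t}=a^{x_k}$ almost surely.
\end{enumerate}
For (1), consider the action of a neighbor $j$ in a period $t'<t$. If $t'\le r$, it is a function of the signals in $B_{t'-1}(j)\subseteq B_{t'}(i)\subseteq U$. If $t'>r$, then by (2) it is a function of the signal of a royal in $B_{t'-1}(j)\subseteq B_{t-1}(i)$. Agent $i$'s own past actions are determined by these actions and by $s_i$.

For (2), we first note that $i$ knows $x_k$. This is clear if $k=i$. Otherwise $k\in B_{t-2}(j)\subseteq B_{t-1}(i)$ for some neighbor $j$. Then $k(j,t-1)=k$, and so $a_{j,t-1}=a^{x_k}$.

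The set $U$ contains $k$, no higher royal, and at most $(d+1)^r$ commoners. By the choice of $\Lambda_k$, the belief given all signals in $U$ is at least $1-\eta$ if $x_k=1$, and at most $\eta$ if $x_k=0$. By (1), $q_{i,t}$ is the conditional expectation of this belief given $\cF_{i,t}$. Since $i$ knows $x_k$, the same bounds hold for $q_{i,t}$. Lemma~\ref{lem:basic}(d) now gives (2).

By (1), every $q_{i,t}$ is a conditional expectation of a belief that is based on at most $(d+1)^r+r$ uniformly bounded signals. So $q_{i,t}\in[c,1-c]$ for some $c>0$ that depends only on $d,r,\beta,\delta$ and the setting. Every action is wrong in some state, and so $\P[a_{i,t}\ne a^\theta]\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Let the signals be bounded by $\beta$, and rank the royals $1,2,\ldots$. Let royal $k$ observe a new agent, her minister. The minister observes only $m_k$ new advisers, who observe nobody. Ministers and advisers cannot affect what they see, so they act myopically, and almost surely they are never indifferent. Hence the advisers' actions are constant, and the minister's action is constant from period $2$ on. Call this action $x_k$, and let $\xi_k$ be the pair of her first two actions.

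As $m_k\to\infty$, $\P[x_k\ne\theta]\to0$. Her first action takes each value, in each state, with a positive probability that does not depend on $m_k$. So for large $m_k$ the log-likelihood ratio of $\xi_k$ always favors $x_k$, by as large a margin as we like. For fixed $m_k$ it is bounded. Choose $m_1,m_2,\ldots$ in turn, so that this margin exceeds the sum of the bounds for $\xi_1,\ldots,\xi_{k-1}$ by at least $((d+1)^{r+2}+r)\beta+\logit(1-\eta)$.

We repeat the induction above for the original agents, with balls taken in the original network. A royal learns $x_k$ in period $3$, so we let $k(i,t)$ be the highest royal in $B_{t-3}(i)$. It is defined for all $t>r+2$. Claim (1) now says that the information of $i$ in period $t$ is a function of the signals in $B_{r+2}(i)$, of the $\xi_k$ with $k\in R\cap B_{t-3}(i)$, and of the first actions of the remaining ministers. It follows as before, by separating the neighbors' actions in periods up to $r+2$ from the later ones.

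These variables are conditionally independent, and all except the $\xi_k$ have log-likelihood ratios bounded by $\beta$. For $k=k(i,t)$, agent $i$ knows $x_k$, either from her own minister or from a neighbor's last action. So claim (2) follows from the choice of $m_k$ and Lemma~\ref{lem:basic}(d). The lower bound on errors again follows from (1).
\end{proof}

\section{Proof of Theorems~\ref{thm:audience} and~\ref{thm:char} and the Corollaries}

Given a specification, let $\tau\ge1$ be the least integer with $\delta^\tau\le\kappa/2$. Note that $\tau=1$ when $\delta=0$.

\begin{lemma}\label{lem:many}
Suppose that $N_w\neq\emptyset$ and that no agent lies in more than $h$ of the balls $B_{\tau-1}(j)$, $j\in N_w$. Then $e_w(\tau+1)\le 4h/(\kappa^2|N_w|)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) and (A2), each $j\in N_w$ has a period $t_j\le\tau$ in which her expected loss is at most $\varphi(\pi)-\kappa+\delta^\tau\le\varphi(\pi)-\kappa/2$. An action whose laws in the two states are at total variation distance $\Delta$ has expected loss at least $\varphi(\pi)-\Delta$. So there is a $\{0,1\}$-valued function $Y_j$ of $a_{j,t_j}$ with $\P_1[Y_j=1]-\P_0[Y_j=1]\ge\kappa/2$.

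Condition on the state, and reveal the finitely many relevant signals one at a time. Let $D_{j,v}$ be the change in the conditional expectation of $Y_j$ when $s_v$ is revealed. By independence it is zero unless $v\in B_{\tau-1}(j)$. Orthogonality of martingale increments and the Cauchy--Schwarz inequality give
\[
\Var\Big(\sum_jY_j\Big)=\sum_v\E\Big[\Big(\sum_jD_{j,v}\Big)^2\Big]\le h\sum_j\sum_v\E[D_{j,v}^2]=h\sum_j\Var(Y_j)\le\frac{h|N_w|}{4}.
\]
In period $\tau+1$ agent $w$ can compare $\sum_jY_j$ with the midpoint of its two conditional means, which differ by at least $\kappa|N_w|/2$. By Chebyshev's inequality, this test errs with probability at most $4h/(\kappa^2|N_w|)$.
\end{proof}

The next lemma is the local form of the sufficiency claims.

\begin{lemma}\label{lem:local}
Fix a specification and a hereditary family $\cG$. Suppose that {\rm (M)} holds, or that $\delta=0$ and {\rm (M$'$)} holds. For every $\eps>0$ there is an $n$ such that, in every network and every equilibrium, $e_i(n)\le2\eps$ for every agent $i$ who has at least $n$ sources and whose ball $B_n(i)$ induces a network in $\cG$.
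\end{lemma}

\begin{proof}
Let $h=1$ if $\delta=0$. Otherwise let $h\geq1$ bound the size of the $\tau$-monarchies in $\cG$. Fix an integer $d\ge4h/(\kappa^2\eps)$. In either case (M$'$) holds; let $S(r)$ be the bound that it provides. Put
\[
r'=r(d+1)^r,\qquad f(r)=S(r')+r.
\]
By Appendix~\ref{app:path} there is an $n_0$ with $M(n_0)\le\eps$ for this $f$. Let $\ell=2n_0+1$, choose $m\ge1$ with $\ell\delta^m\le\eps$, and take
\[
n>\max\{(d+1)^{n_0},\ \tau+1+\ell m\}.
\]
All the subnetworks below are induced by subsets of $B_n(i)$, and so belong to $\cG$.

\emph{Case 1: some $w\in B_\ell(i)$ has more than $d$ neighbors.} We claim that no agent $v$ lies in more than $h$ of the balls $B_{\tau-1}(j)$, $j\in N_w$. If $\delta=0$, these balls are distinct singletons. Otherwise, suppose that $v$ lies in at least one of them. Take $w$, the neighbors $j$ whose balls contain $v$, and a shortest path from each such $j$ to $v$. These agents induce a $\tau$-monarchy with royal family $\{v\}$, so there are at most $h$ of them. This proves the claim. Lemma~\ref{lem:many} gives $e_w(\tau+1)\le\eps$, and Lemma~\ref{lem:basic}(b) gives $e_i(n)\le2\eps$.

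\emph{Case 2: everybody in $B_\ell(i)$ has at most $d$ neighbors.} Then $|B_{n_0}(i)|\le(d+1)^{n_0}<n$. So $i$ has a source outside this ball, and there is a path of length $n_0$ from $i$. It suffices to show that this path is $f$-dispersed, since then $e_i(n)\le M(n_0)\le\eps$.

Consider $f(r)$ consecutive agents on the path. Then $r\le f(r)\le n_0+1$, so their balls of radius $r$ lie in $B_\ell(i)$. Choose a maximal set of these agents whose balls of radius $r$ are pairwise disjoint, and suppose that it has fewer than $r$ members. The union $R$ of their balls has at most $r'$ elements. By maximality, the ball of each of the $f(r)$ agents meets $R$.

Take the $f(r)$ agents together with a shortest path from each of them to $R$. In the induced subnetwork, the first of the $f(r)$ agents has everybody as a source, the members of $R$ that are present form an $r'$-royal family, and nobody has more than $d\le r'$ neighbors. Its size is at least $f(r)>S(r')$, which contradicts the definition of $S$.
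\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemmas~\ref{lem:local} and~\ref{lem:basic}(e), (M) implies that $\cG$ is wise, and (M$'$) implies that it is myopically wise. A wise family is myopically wise by definition.

Suppose that (M$'$) fails. Then for some $r$ the family contains arbitrarily large $r$-monarchies with at most $r$ neighbors per agent. Let all agents be myopic. Give the commoners one fixed bounded signal structure with non-atomic beliefs and positive value, and give the royals the signals of Theorem~\ref{thm:royal}. All of these games satisfy a single specification with $\delta=0$, and they have equilibria. They contain agents with arbitrarily many sources who err with probability at least $c$ in every period. So $\cG$ is not myopically wise.

Finally, suppose that no agent has more than $d$ neighbors. An $r$-monarchy is also a $\max\{r,d\}$-monarchy, and so (M$'$) implies (M).
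\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:audience}]
The networks with audiences of size at most $D$ form a hereditary family. An $r$-monarchy in this family has at most $r(D+1)^r$ agents. So (M) holds, and the family is wise by Theorem~\ref{thm:char}. An agent with infinitely many sources is thus, for every $\eps$, $(\eps,n)$-accurate for some $n$. Hence she learns.

The actions of an agent with finitely many sources are a function of finitely many signals, whose laws in the two states are equivalent. If she converges to $a^1$ almost surely in state $1$, she also does so in state $0$. So she does not learn.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:far}]
Apply Lemma~\ref{lem:local} to the family of networks with audiences of size at most $D$. It gives an $n$ such that $e_w(n)\le\lambda\eta\eps/2$. Every agent $i$ has $w$ as a source, so $\lim_te_i(t)\le e_w(n)$ by Lemma~\ref{lem:basic}(b). By Lemma~\ref{lem:basic}(e), she errs infinitely often with probability at most $\eps$.
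\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
If (ii) fails, then $\{k\}$ is an $r$-royal family for some $r$. Theorem~\ref{thm:royal}, applied to myopic agents as in the proof of Theorem~\ref{thm:char}, shows that (i) fails.

Suppose that (ii) holds. Let $R$ be a non-empty finite set outside of which audiences have size at most $D$. If everybody were within a bounded distance of $R$, then by strong connectivity everybody would be within a bounded distance of any one member of $R$, contrary to (ii). So for every $n$ some ball $B_n(w)$ misses $R$. Corollary~\ref{cor:far} then applies for every $\eps>0$, and (i) follows.
\end{proof}

\end{document}
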